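\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\fav}{Fav}

\begin{document}
\title[Self-similar sets with dense rotations]{On projections of planar
self-similar sets with dense rotations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ero\u{g}lu: if a planar self-similar set
has a dense set of rotations and similarity dimension $\gamma$, then each of its
orthogonal projections has zero $\gamma$-dimensional Hausdorff measure. By a
maximum principle, all the projections have the same Hausdorff content, and one
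exact overlap shows that this content is zero. We then deduce the same conclusion
for radial projections. Finally, a quantitative form of the argument improves
Ero\u{g}lu's bound for the Favard length of the $\rho$-neighborhood of certain of
these sets, from a negative power of $\log\log(1/\rho)$ to a negative power of
$\log(1/\rho)$.
\end{abstract}

\section{Introduction}

This paper is about the size of the projections of a planar self-similar set $E$
at the critical exponent. If $\dim_H E\le 1$, then by Marstrand's theorem
\cite{Marstrand} almost every orthogonal projection of $E$ has the same dimension
as $E$. When the defining maps generate a dense set of rotations, this is true of
every projection \cite{PeresShmerkin}. Mattila \cite{MattilaSurvey} asked what
can be said about the Hausdorff measure of the projections in the presence of
rotations, and Ero\u{g}lu \cite{Eroglu} proved the following.

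\begin{theorem*}
Suppose that the defining maps of a planar self-similar set $E$ generate a dense
set of rotations, and let $\gamma$ be their similarity dimension. Then every
orthogonal projection of $E$ onto a line is an $\Ha^\gamma$-null set.
\end{theorem*}

We know of two earlier proofs. Ero\u{g}lu uses a doubling argument, related to
one of Simon and Solomyak \cite{SimonSolomyak}, to build arbitrarily many pieces
of $E$ with nearly the same projection. He shows that such stacks recur, suitably
aligned, around almost every point, and finishes with a density theorem. Farkas
\cite[Theorem 1.5]{Farkas} proves a more general result, valid in $\R^n$ and with
$\dim_H E$ in place of $\gamma$. He uses Vitali's covering theorem to exhaust $E$
by disjoint pieces with nearly prescribed orthogonal parts, proves that Hausdorff
measure and Hausdorff content agree on linear images of $E$, and shows that a
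large overlap, repeated at all scales, makes the measure collapse.

Our proof has two steps. The Hausdorff content of a projection is an upper
semicontinuous function of the direction, and it is at most a weighted average of
its values in the rotated directions; by looking at a maximum, we see that it is
constant. It is therefore enough to treat one direction, and we choose one in
which two pieces of $E$ have exactly the same projection. No measure is put on
$E$ or on a symbol space. There is no covering theorem, density theorem or
recurrence argument, no approximate overlap to estimate, and no need to compare
content with measure except when both are zero.

The ingredients have the following precedents. Farkas uses the semicontinuity of
the content and proves the invariance of the measure of a projection under the
rotations \cite[Proposition 1.11 and Theorem 1.3]{Farkas}. He also uses an exact
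overlap to obtain a dimension drop when the rotation group is finite
\cite[Theorem 1.2]{Farkas}. Closest to our first step is an argument of
B\'ar\'any, K\"aenm\"aki and Yu \cite[Lemma 7.1]{BKY} for dominated self-affine
sets (see also \cite[Section 2.2]{Barany}), in which semicontinuity and
subadditivity force the content to be an eigenfunction of a Perron--Frobenius
operator. Here the classical maximum principle takes the place of the theory of
that operator. Using the commutativity of planar rotations to find pieces that
are translates of each other is a standard device; see \cite{PeresShmerkin}. What
we add is the observation that these ideas, put together, are all that the
theorem requires.

The rest of the paper, which is not needed for this proof, treats the other two
results of \cite{Eroglu}. Radial projections are dealt with at the end of
Section~\ref{sec_proj}. Section~\ref{sec_favard} concerns the Favard length
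$\fav(X)=\int_0^\pi \Le(X^\theta)\,d\theta$, where $X^\theta$ is the projection
of $X$ onto the line at angle $\theta$. Write $E(\rho)$ for the
$\rho$-neighborhood of $E$ and $E^\theta(\rho)$ for its projection. Call a real
number $\alpha$ \emph{$(c,d)$-Diophantine}, where $c,d>0$, if
$|q\alpha-p|>cq^{-d}$ for all integers $p$ and $q\ge1$.

\begin{theorem*}
Suppose that $E$ is defined by $m$ similitudes of ratio $1/m$, that one of them
rotates by a Diophantine multiple of $2\pi$, and that two distinct words of the
same length give maps with no rotation or reflection. Then there are $A,B>0$ such
that $\Le(E^\theta(\rho))\le A(\log(1/\rho))^{-B}$ for all $\theta$ and all
$0<\rho\le1/2$.
\end{theorem*}

(Theorem~\ref{thm_favard} gives an explicit $B$.) Under the same hypotheses,
\cite{Eroglu} obtains a negative power of $\log\log(1/\rho)$, by a method based
on \cite{PeresSolomyak}. For sets of positive and finite length the Favard length
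cannot decay faster than $1/\log(1/\rho)$ \cite{MattilaFavard}. A power law for
the Favard length of the four-corner Cantor set was proved in \cite{NPV}, and
power laws uniform in the direction, with much better exponents than ours, were
recently obtained for specially constructed self-similar sets in \cite{JMMR}.

\medskip
\noindent\emph{Example.} The example in \cite{Eroglu} has three maps of ratio
$1/3$. Two of them are homotheties and the third rotates by $(1+\sqrt2)\pi$.
Quadratic irrationals are Diophantine with $d=1$, so Theorem~\ref{thm_favard}
applies with $B=\log2/(4\log3)$.

\section{Projections of self-similar sets with dense rotations}\label{sec_proj}

We begin with notation. Let
\[
F_i(x)=r_iT_ix+b_i,\qquad i=1,\dots,m,
\]
where $0<r_i<1$, $T_i\in O(2)$ and $b_i\in\R^2$. As usual $m\ge2$, which excludes
the degenerate case $\gamma=0$; no separation condition is assumed. Let $E$ be
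the nonempty compact set with $E=\bigcup_iF_i(E)$, and define $\gamma>0$ by
$\sum_ir_i^\gamma=1$. For a word $w=w_1\cdots w_n$ of length $|w|=n$, write
\[
F_w(x)=F_{w_1}\circ\dots\circ F_{w_n}(x)=r_wT_wx+b_w,
\qquad T_w=T_{w_1}\cdots T_{w_n}.
\]
For each $n$ we have $E=\bigcup_{|w|=n}F_w(E)$ and $\sum_{|w|=n}r_w^\gamma=1$.
Let $\theta_w$ be the angle from the vector $(1,0)$ to its image under $T_w$, and
let $\Theta$ be the set of all $\theta_w$. For a unit vector $e\in S^1$, the
projection onto a line parallel to $e$ is identified with
$P_e(x)=\langle x,e\rangle$.

\begin{theorem}\label{thm_main}
If $\Theta$ is dense modulo $2\pi$, then $\Ha^\gamma(P_eE)=0$ for every
$e\in S^1$.
\end{theorem}

The hypothesis implies that there are infinitely many distinct $T_w$. Infinitely
many of them are rotations, since reflections become rotations when multiplied by
one fixed reflection. These rotations form an infinite subsemigroup of the circle
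group, and such a semigroup is dense. Hence
\begin{equation}\label{eq_dense}
\{T_w^{-1}e: w\text{ is a word}\}\ \text{ is dense in $S^1$ for every $e\in S^1$.}
\end{equation}

The \emph{Hausdorff content} $\Ha^\gamma_\infty(X)$ of a set $X\subset\R$ is the
infimum of $\sum_j|I_j|^\gamma$ over all countable covers of $X$ by open
intervals $I_j$. It is subadditive and finite on bounded sets, and
$\Ha^\gamma_\infty(X)=0$ implies $\Ha^\gamma(X)=0$. Put
\[
h(e)=\Ha^\gamma_\infty(P_eE).
\]
Since
\begin{equation}\label{eq_proj}
P_e(F_wx)=r_wP_{T_w^{-1}e}(x)+P_e(b_w),
\end{equation}
the set $P_eF_w(E)$ has content $r_w^\gamma\,h(T_w^{-1}e)$.

\begin{lemma}\label{lem_usc}
If continuous functions $f_n:E\to\R$ converge uniformly to $f$, then
$\limsup_n\Ha^\gamma_\infty(f_n(E))\le\Ha^\gamma_\infty(f(E))$. In particular,
$h$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Since $f(E)$ is compact, any cover of $f(E)$ by open intervals also covers
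$f_n(E)$ for all large $n$.
\end{proof}

\begin{lemma}\label{lem_const}
The function $h$ is constant.
\end{lemma}

\begin{proof}
Being upper semicontinuous, $h$ attains its maximum $M$ at some $e\in S^1$. For
every $n$, subadditivity gives
\[
M=h(e)\le\sum_{|w|=n}r_w^\gamma\,h(T_w^{-1}e)\le\sum_{|w|=n}r_w^\gamma M=M .
\]
So $h(T_w^{-1}e)=M$ for every word $w$. The closed set $\{h\ge M\}$ is therefore
dense by \eqref{eq_dense}, and hence is all of $S^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $M$ be the constant value of $h$, and take the words $u=1122$ and $v=2211$.
The matrices $T_1^2$ and $T_2^2$ are rotations, so they commute, and $F_u$ and
$F_v$ have the same linear part. Choose $e\in S^1$ orthogonal to $b_u-b_v$. Then
$P_eF_u(E)=P_eF_v(E)$, so $P_eE$ is covered by the sets $P_eF_w(E)$ with $|w|=4$
and $w\ne v$. Consequently
\[
M=h(e)\le\sum_{|w|=4,\ w\ne v}r_w^\gamma M=(1-r_v^\gamma)M .
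\]
As $M$ is finite, $M=0$. Every projection thus has zero content, and hence zero
$\Ha^\gamma$ measure.
\end{proof}

\medskip
\noindent{\bf Applications to visibility.}
For $a\in\R^2$, let $\pi_a(x)=(x-a)/|x-a|$ be the radial projection from $a$. The
second assertion below is stated in \cite{Eroglu}, and the first is essentially a
case of \cite[Theorem 1.5]{Farkas}. Both follow from Theorem~\ref{thm_main} by
magnification.

\begin{theorem}\label{thm_vis}
Suppose that $\Theta$ is dense modulo $2\pi$. If $U\subset\R^2$ is open and
$g:U\to\R$ is $C^1$, then $\Ha^\gamma(g(E\cap U))=0$. In particular,
$\Ha^\gamma(\pi_a(E\setminus\{a\}))=0$ for every $a\in\R^2$.
\end{theorem}

\begin{proof}
The set $E\cap U$ is a countable union of pieces $F_s(E)$ whose convex hulls lie
in $U$. Replacing $g$ by $g\circ F_s$, we may assume that $U$ contains the convex
hull of $E$. Fix $x_0\in E$ and put
\[
g_w(x)=r_w^{-1}\bigl(g(F_wx)-g(F_wx_0)\bigr).
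\]
For every $n$ we have
$\Ha^\gamma_\infty(g(E))\le\sum_{|w|=n}r_w^\gamma\,\Ha^\gamma_\infty(g_w(E))$, so
some word $w(n)$ of length $n$ satisfies
$\Ha^\gamma_\infty(g(E))\le\Ha^\gamma_\infty(g_{w(n)}(E))$. Since $\nabla g$ is
uniformly continuous on the convex hull,
\[
\sup_{x\in E}\,\bigl|g_w(x)-\langle x-x_0,\,T_w^{-1}\nabla g(F_wx_0)\rangle\bigr|
\longrightarrow0\qquad\text{as }|w|\to\infty .
\]
The vectors $T_w^{-1}\nabla g(F_wx_0)$ are bounded, so a subsequence of
$g_{w(n)}$ converges uniformly on $E$ to an affine function $f$. The set $f(E)$
is a point or a similar copy of a projection of $E$, so it has zero content. By
Lemma~\ref{lem_usc}, so does $g(E)$.

Finally, $\R^2\setminus\{a\}$ is the union of two slit planes. On each of them
$\pi_a=(\cos g,\sin g)$ for a smooth $g$, and $t\mapsto(\cos t,\sin t)$ is
Lipschitz.
\end{proof}

\section{Favard length in the Diophantine case}\label{sec_favard}

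In this section all $r_i$ are equal to $r=1/m$, so that $\gamma=1$. As in
\cite{Eroglu}, we assume:
\begin{enumerate}[\upshape(a)]
\item there are distinct words $u,v$ of the same length $k$ with $T_u=T_v=I$;
\item $T_1$ is the rotation by $2\pi\alpha$, where $\alpha$ is
$(c,d)$-Diophantine.
\end{enumerate}

\begin{theorem}\label{thm_favard}
Let $B=\log2/((3d+1)k\log m)$. There is $A>0$ such that, for all $\theta$ and all
$0<\rho\le1/2$,
\[
\Le(E^\theta(\rho))\le\frac{A}{(\log(1/\rho))^B},
\qquad\text{and hence}\qquad
\fav(E(\rho))\le\frac{\pi A}{(\log(1/\rho))^B}.
\]
\end{theorem}

Take a closed disc $D$ with $F_i(D)\subset D$ for all $i$. After a translation
and a dilation, which affect only $A$, we may assume that $D$ has center $0$ and
diameter $1$. Put
\[
C_N=\bigcup_{|w|=N}F_w(D),\qquad G_N=\sup_{e\in S^1}\Le(P_eC_N).
\]
The sets $C_N$ decrease and contain $E$, and $G_0=1$. If $\rho\le r^N$, then
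$P_eE(\rho)$ lies within distance $r^N$ of $P_eC_N$, whose components have length
at least $r^N$. Thus $\Le(P_eE(\rho))\le3G_N$, and it suffices to prove that
$G_N=O(N^{-B})$.

Fix a unit vector $e_0$ orthogonal to $b_u-b_v$. We will use the stack of $2^n$
pieces that \cite{Eroglu} builds over this direction. The improvement comes from
the following quantitative form of \eqref{eq_dense}, which counts the words
leading close to $e_0$.

\begin{lemma}\label{lem_hit}
There is a constant $K$ with the following property. For each $0<\ep\le1$ there
is an integer $\ell\le K\ep^{-2d}$ such that, for every $e\in S^1$, a proportion
at least $\ep^d/K$ of the words $s$ of length $\ell$ satisfy
$|T_s^{-1}e-e_0|\le\ep$.
\end{lemma}

\begin{proof}
The matrix $R=T_1^k$ is the rotation by $2\pi\beta$, where $\beta=k\alpha$ is
$(c',d)$-Diophantine with $c'=ck^{-d}$. Let $Q$ be the least integer with $Q\ge2$
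and $c'Q\ge(4\pi/\ep)^d$. By Dirichlet's approximation theorem there are coprime
$p,q$ with $1\le q\le Q$ and $|q\beta-p|\le1/Q$. Then $c'q^{-d}<1/Q$, so
$q>4\pi/\ep$. For $0\le j<q$ the number $j\beta$ is within $1/q$ of $jp/q$, so
every point of $\R/\mathbb Z$ is within $2/q$ of one of these $j\beta$. It
follows that
\begin{equation}\label{eq_net}
\text{for each $e'\in S^1$, any $Q$ consecutive integers include a $j$ with }
|R^je'-e_0|\le\ep .
\end{equation}

Put $\ell=km^kQ^2$. Choose $s$ uniformly at random among the words of length
$\ell$, and cut it into $m^kQ^2$ blocks of length $k$. Call a block \emph{free}
if it equals $u$ or $11\cdots1$; these two words differ because $R\ne I$. The
number $J$ of free blocks has mean $2Q^2$ and variance at most $2Q^2$. By
Chebyshev's inequality, $Q^2\le J\le3Q^2$ with probability at least $1/2$.

On this event, condition on the positions of the free blocks and on the values of
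all the other blocks. Each free block has orthogonal part $I$ or $R$, and
$TR=R^{\pm1}T$ for every $T\in O(2)$. Therefore
\[
T_s^{-1}=R^{\pm\xi_1\pm\dots\pm\xi_J}\,T,
\]
where the signs and $T\in O(2)$ are fixed by the conditioning, and the $\xi_i$
are independent and uniform on $\{0,1\}$. Since $-\xi_i=(1-\xi_i)-1$, the
exponent is a fixed integer plus a binomial variable with parameters $J$ and
$1/2$. By Stirling's formula, this variable takes each integer value within
$\sqrt J/2$ of $J/2$ with probability at least $c_0/\sqrt J\ge c_0/(2Q)$, where
$c_0>0$ is absolute. These values include $Q$ consecutive integers. Applying
\eqref{eq_net} with $e'=Te$ and removing the conditioning, we find that
$|T_s^{-1}e-e_0|\le\ep$ with probability at least $c_0/(4Q)$. Since
$Q=O(\ep^{-d})$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_favard}]
Fix $n\ge1$, put $\ep=r^{kn}$, take $\ell$ from Lemma~\ref{lem_hit}, and let
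$L=\ell+kn$. Let $W$ be the set of the $2^n$ concatenations of $n$ words from
$\{u,v\}$. For $w\in W$ we have $F_w(x)=\ep x+b_w$, where $|b_w|\le1/2$ and
$b_w=\sum_{j=0}^{n-1}r^{kj}a_j$ with $a_j\in\{b_u,b_v\}$. Thus $P_{e_0}(b_w)$ is
the same for all $w\in W$. It follows that if $|e'-e_0|\le\ep$, then all the sets
$P_{e'}F_w(D)$, $w\in W$, lie in one interval of length $2\ep$.

Fix $e\in S^1$ and $N\ge0$. Call a word $s$ of length $\ell$ \emph{good} if
$|T_s^{-1}e-e_0|\le\ep$, and let $\lambda\ge\ep^d/K$ be the proportion of good
words. The set $C_{N+L}$ is the union of the $m^L$ sets $F_{sw}(C_N)$ with
$|s|=\ell$ and $|w|=kn$. Those with $s$ good and $w\in W$ make up a proportion
\[
\tau=\lambda2^n\ep\ \ge\ \tau_0:=2^n\ep^{d+1}/K
\]
of them. By \eqref{eq_proj}, their projections are covered by $\lambda m^\ell$
intervals of length $2\ep r^\ell$, of total length $2\ep\lambda=\tau2^{1-n}$.
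Each of the remaining sets has a projection of measure at most $r^LG_N$. Hence
\[
\Le(P_eC_{N+L})\le\tau2^{1-n}+(1-\tau)G_N .
\]
Writing $t_+=\max\{t,0\}$ and taking the supremum over $e$, we obtain
\[
(G_{N+L}-2^{1-n})_+\le(1-\tau_0)\,(G_N-2^{1-n})_+ .
\]
Iterating this $j=\lceil K\ep^{-d-1}\rceil$ times, starting from $G_0=1$, gives
\[
G_{jL}\le2^{1-n}+\exp(-2^n)\le3\cdot2^{-n}.
\]
Here $jL\le K'\ep^{-3d-1}=K'2^{n/B}$, with $K'$ independent of $n$. Since $G_N$
is nonincreasing, $G_N\le3\cdot2^{-n}$ whenever $N\ge K'2^{n/B}$. Taking the
largest such $n$ shows that $G_N=O(N^{-B})$, as required.
\end{proof}

\end{document}
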